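\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Late-time effects on the high-frequency spectrum of the inflationary gravitational wave background in braneworld cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the inflationary gravitational wave background (IGWB) in the Randall-Sundrum single-brane model, allowing for a bulk black hole or a second stage of inflation. Simulations in an empty bulk have found that leakage from the brane reduces the amplitude by $(H_*\ell)^{-1/2}$ for any equation of state $p=w\rho$ with $0\le w\le1$. Here $H_*$ is the Hubble rate at horizon re-entry and $\ell$ is the bulk curvature radius. The resulting spectrum is $\Omega_{\rm GW}\propto f^{(3w-1)/(3w+2)}$. We solve the five-dimensional wave equation by matched asymptotic expansions and determine when this relation holds. It relies on a potential proportional to $\rho+p$, which traps the waves near the brane long after the high-energy regime. If the trap opens, the amplitude is reduced by a further power of the frequency, which we obtain in closed form. For $w>1/3$, a black hole of any positive mass changes the asymptotic index to $(3w-1)(3w-7)/[3(3w+2)(6w+1)]$, so the blue spectrum $f^{2/5}$ of a stiff fluid becomes $f^{-8/105}$. A second inflation gives $(9w^2-13)/[(3w+2)(6w+7)]$, so the flat spectrum of radiation becomes $f^{-4/9}$. These powers multiply a bounded oscillating factor. They are upper envelopes for smooth histories, and are attained for generic histories containing a sudden change of $w$.
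\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) produced during inflation keep a record of the epoch at which each mode came back inside the horizon \cite{Starobinsky,Maggiore}. If gravity propagates in an extra dimension, the inflationary GW background (IGWB) also records how much of each mode has left our three-dimensional space. The simplest setting for this question is the Randall-Sundrum single-brane model \cite{RS2}, in which the universe bounds a five-dimensional anti-de Sitter (AdS$_5$) bulk of curvature radius $\ell$.

Two effects compete for a mode that re-enters the horizon with $H_*\ell\gg1$. The $\rho^2$ term in the Friedmann equation raises the spectrum, and the excitation of Kaluza-Klein (KK) modes lowers it. They were found numerically to cancel in the radiation era \cite{HKT,KT}. Hiramatsu \cite{Hiramatsu} extended the simulations to $p=w\rho$ with $0\le w\le1$ and obtained
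\begin{equation}
R\equiv\left|\frac{h_{\rm 5D}}{h_{\rm ref}}\right|\propto(H_*\ell)^{-1/2},\qquad
\Omega_{\rm GW}\propto f^{\frac{3w-1}{3w+2}},
\label{old}
\end{equation}
where $h_{\rm ref}$ obeys the four-dimensional wave equation on the same background. Seahra \cite{Seahra} and Kobayashi \cite{Kobayashi} confirmed these results with independent numerical methods. We know of no published derivation of (\ref{old}).

These studies assume an empty bulk and a single fluid. However, energy emitted by the brane forms a black hole in the bulk \cite{HMR,LSR}. The associated dark radiation eventually overtakes any fluid with $w>1/3$, such as the stiff fluid of quintessential inflation \cite{Sahni}. Seahra, Clarkson and Maartens \cite{SCM} showed that a black hole removes the zero mode of a static brane, but to our knowledge its effect on the IGWB has not been calculated. Vacuum energy may also come to dominate again, as in thermal inflation \cite{LS}. Both events can occur when $H\ell\ll1$, where one might expect the evolution to be four-dimensional.

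In this paper we show that they change the exponent in (\ref{old}). Up to a bounded factor, the general relation is
\begin{equation}
R\sim(H_*\ell)^{-1/2}\left(\frac{f}{f_{\rm op}}\right)^{-\sigma},\qquad
\sigma=\begin{cases}
0&\text{(the fluid keeps dominating)},\\[1mm]
\dfrac{5(3w-1)}{6(6w+1)}&\text{(dark radiation takes over)},\\[3mm]
\dfrac{3(1+w)}{2(6w+7)}&\text{(vacuum energy takes over)},
\end{cases}
\label{main}
\end{equation}
above a new characteristic frequency $f_{\rm op}$. The first line recovers (\ref{old}). The other two are our main result.

Several ingredients come from earlier work. Bulk gravitons were known to bounce repeatedly on an expanding brane \cite{HMR,LangloisSorbo,KT}. We describe the corresponding waves by the Airy boundary layer of whispering gallery theory \cite{BB}. The release of such waves is related to scattering at a boundary inflection, and we use a lens transformation of the kind familiar in that problem \cite{SK}. We extract the zero mode by evolving it backward in time, as in Refs.~\cite{GRS,KT}.

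The calculation is a matched asymptotic expansion for large wave number $k$, with estimates of the neglected terms. It is a derivation in that sense, and not a theorem with uniform error bounds. It uses no numerical input.

The paper has seven sections. Section~\ref{s2} specifies the background, and Sec.~\ref{s3} gives the wave equation and initial condition. We solve the equation in Sec.~\ref{s4} and check the solution in Sec.~\ref{s5}. The spectra are presented in Sec.~\ref{s6}, and Sec.~\ref{s7} concludes. We set $c=\hbar=1$ and $\kappa_4^2=8\pi G$.

\section{Gravitational wave background from inflation}
\label{s2}

\subsection{Cosmological expansion on the brane}

For a spatially flat brane of tension $\lambda=6/\kappa_4^2\ell^2$, the Friedmann equation is \cite{BDEL}
\begin{equation}
H^2\ell^2=2\epsilon+\epsilon^2+D,\qquad \epsilon=\frac{\rho}{\lambda},\qquad D=\frac{\mu\ell^2}{a^4},
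\end{equation}
where $\mu$ is the mass parameter of the black hole. We use conformal time $\eta$, with $'=\partial_\eta$ and $\cH=aH$. We fix a post-inflationary history and let $k\to\infty$. The history has three stages.

At early times $\mu=0$, and the brane carries a fluid with constant $w=w_*>-2/3$. In the high-energy regime,
\begin{equation}
a\propto\eta^{q},\qquad H\propto\eta^{-1-q},\qquad q=\frac{1}{2+3w_*}.
\end{equation}

The intermediate stage is any smooth expansion with $\rho+p>0$. It may include the formation of the black hole by radial emission from the brane \cite{LSR}. We neglect anisotropic stress throughout.

At late times $\mu$ is constant, $H\ell\ll1$, and the fluid has a constant $w$ that may differ from $w_*$. We distinguish three cases.
\begin{itemize}
\item[F:] There is no vacuum energy, $w>-1/3$, and either $\mu=0$ or $w\le1/3$.
\item[D:] There is no vacuum energy, $\mu>0$ and $w>1/3$. Dark radiation dominates.
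\item[V:] $\mu=0$, $w>-1$, and a constant vacuum energy on the brane dominates.
\end{itemize}

\subsection{Reference wave}

The reference wave solves $h''+2\cH h'+k^2h=0$ with $h\to1$ as $\eta\to0$. In the early stage it equals $\Gamma(q+\frac12)(2/k\eta)^{q-1/2}J_{q-1/2}(k\eta)$. Re-entry occurs at $k=a_*H_*$, or $k\eta_*=q$. From then on the amplitude of the oscillation is
\begin{equation}
|h_{\rm ref}|=\mathcal{A}\,\frac{a_*}{a},\qquad
\mathcal{A}=\frac{\Gamma(q+\frac12)}{\sqrt\pi}\left(\frac2q\right)^{q}.
\label{ref}
\end{equation}
With $f=k/2\pi a_0$, we have $a_*\propto f^{-q}$ and $H_*\propto f^{1+q}$. For a scale-invariant primordial spectrum, therefore,
\begin{equation}
\Omega_{\rm GW}\propto f^2a_*^2R^2\propto f^{1-3q}\,(H_*\ell R^2).
\label{Omega}
\end{equation}
These relations apply well above $f_{\rm crit}$, the frequency for which $H_*\ell=1$.

\section{Evolution equation and initial conditions}
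\label{s3}

\subsection{Evolution equation of GWs}

In Gaussian normal coordinates, with the brane at $y=0$, the metric is
\begin{equation}
ds^2=a^2\beta^2\left[-N^2d\eta^2+(\delta_{ij}+h_{ij})dx^idx^j\right]+dy^2 .
\end{equation}
Let $\zeta=e^{y/\ell}$ and $X=(\zeta^2-1)/2$. For constant $\mu$ the solution of Ref.~\cite{BDEL} reads
\begin{equation}
\beta^2=\frac{(1-\epsilon X)^2+DX^2}{\zeta^2},\qquad
N=1+\frac{\partial\ln\beta}{\partial\ln a}
=1+\frac{g\ell X(1-\epsilon X)-2DX^2}{(1-\epsilon X)^2+DX^2},
\label{N}
\end{equation}
where
\begin{equation}
g=\tfrac12\kappa_4^2\ell\,(\rho+p).
\end{equation}
During the intermediate stage we need only $\beta=1+O(y)$ and $N=1+gy+O(y^2)$. These follow from the junction conditions even while $\mu$ changes.

Each Fourier mode obeys the massless scalar equation with a Neumann condition \cite{LMW,SCM}:
\begin{equation}
\left(\frac{a^2\beta^2}{N}h'\right)'+k^2Na^2\beta^2h=a^4\partial_y\!\left(N\beta^4\partial_yh\right),\qquad
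\partial_yh|_{y=0}=0 .
\end{equation}
Substituting $h={\rm Re}(e^{-ik\eta}\phi)/a$ gives
\begin{equation}
i\phi'=\frac k2(N^2-1)\phi-\frac{a^2N}{2k\beta^2}\partial_y\!\left(N\beta^4\partial_y\phi\right)
+\frac1{2k}\left[\phi''-\frac{a''}{a}\phi+\Big(\ln\frac{\beta^2}{N}\Big)'\big(\phi'-(ik+\cH)\phi\big)\right].
\end{equation}
Inside the horizon, and in the region $|N-1|\ll1$, this reduces to
\begin{equation}
i\phi'=-\frac{a^2}{2k\beta^2}\partial_y\!\left(\beta^4\partial_y\phi\right)+k(N-1)\phi ,
\label{par}
\end{equation}
with relative errors of order $|N-1|$ and $\cH/k$. This is a Schr\"odinger equation with norm $\int\beta^2|\phi|^2dy$. Its potential rises away from the brane with slope $kg$. The black hole adds a repulsive term proportional to $-DX^2$.

\subsection{Initial conditions}
\label{s3b}

We take the mode to be far outside the horizon when inflation ends. We then require $h\to1$ on the brane as $\eta\to0$, with no wave entering from the past Cauchy horizon. This is the idealized form of the constant initial condition of Ref.~\cite{Hiramatsu}; see also Refs.~\cite{Seahra,Kobayashi}. Appendix~\ref{aA} constructs the solution and shows that it is smooth and decays rapidly into the bulk.

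In Poincar\'e coordinates $(\tau,z)$, put $u=\tau-z$, $v=\tau+z$ and $\psi\propto z^{-3/2}h$. Then $4\partial_u\partial_v\psi+(k^2+15/4z^2)\psi=0$. Around re-entry the term $15/4z^2$ is smaller than $k^2$ by $(H_*\ell)^{-2}$, and $z\simeq-u/2$. The brane trajectory satisfies $u_b'=1/v_b'\simeq2H\ell\propto\eta^{-1-q}$. Define $(T,\alpha)$ by
\begin{equation}
u=u_b(e^{T-\alpha}/k),\qquad v=v_b(e^{T+\alpha}/k).
\end{equation}
The brane lies at $\alpha=0$, where $e^T=k\eta$. In the limit $H_*\ell\to\infty$ the problem becomes
\begin{equation}
\psi_{TT}-\psi_{\alpha\alpha}+e^{2T+2(1+q)\alpha}\psi=0,\qquad
\left(\psi_\alpha+\tfrac32q\,\psi\right)_{\alpha=0}=0,\qquad h=e^{-\frac32q(T-\alpha)}\psi .
\label{HE}
\end{equation}

Two properties of (\ref{HE}) matter. It contains neither $k$ nor $\ell$, so the solution depends only on $k\eta$ and $H_*y$. Its potential is confining at all times, so nothing escapes into the bulk during this stage.

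\section{Asymptotic solution}
\label{s4}

\subsection{Trapping near the brane}
\label{s4a}

Close to the brane, Eq.~(\ref{par}) is $i\phi'=-(a^2/2k)\partial_y^2\phi+kgy\,\phi$. Its instantaneous Neumann eigenfunctions are $\Delta^{-1/2}\varphi_n(y/\Delta)$, with eigenvalues $e_n\omega$, where
\begin{equation}
\Delta=\left(\frac{a^2}{2k^2g}\right)^{1/3},\qquad
\omega=\left(\frac{ka^2g^2}{2}\right)^{1/3},\qquad
\varphi_n(\xi)=\frac{\Ai(\xi-e_n)}{\sqrt{e_n}\,\Ai(-e_n)} .
\label{airy}
\end{equation}
Here $-e_n$ is the $n$th zero of $\Ai'$. The $\varphi_n$ are orthonormal and complete on $\xi>0$.

At fixed $\eta$ we have $\Delta\propto k^{-2/3}$ and $\omega\propto k^{1/3}$. The neglected terms shift the eigenvalues by a fraction $O(k^{-2/3})$, so they give a total phase $O(k^{-1/3})$. Non-adiabatic corrections are of order $\cH/\omega=O(k^{-1/3})$. There is no geometric phase, because the eigenfunctions are real. Hence
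\begin{equation}
\phi\simeq\frac{a_*}{\sqrt{H_*}}\sum_{n\ge1}A_n\,\Delta^{-1/2}\varphi_n(y/\Delta)\,
\exp\left(-ie_n\int_0^\eta\omega\,d\eta\right),
\label{trap}
\end{equation}
with constant $A_n$. In the early stage $\omega/\cH\sim(k\eta)^{1/3}$, so (\ref{trap}) holds for $k\eta\gg1$ and overlaps with the solution of (\ref{HE}). That solution has no scale other than $H_*$. This fixes the prefactor in (\ref{trap}) and shows that the $A_n$ are pure numbers depending only on $w_*$. They cannot all vanish, since the evolution is invertible and the modes are complete.

The $A_n$ fall faster than any power of $n$. Indeed, $A_n$ is the conserved Klein-Gordon product of our solution with the solution that tends to the $n$th mode. For large $n$ the latter is a WKB wave built on rays of action $\sim n$. When a ray of (\ref{HE}) is followed back to $T=0$, its action changes only by a bounded factor. The wave at $T=0$ therefore either oscillates rapidly or lies at large $\alpha$. Its product with a smooth, rapidly decaying solution is smaller than any power of $1/n$.

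This fact is needed because the final amplitude will itself be a negative power of $k$. For any $\varepsilon>0$, the modes with $n>k^\varepsilon$ carry less norm than any such power. Equation~(\ref{par}) does not increase the norm, so they can be dropped. For small $\varepsilon$, the error estimates below remain small for all the retained modes. The corrections to (\ref{trap}) are localized in the same layer as the leading term, so they undergo the same later suppression.

\subsection{Low-energy equation and the zero mode}
\label{s4b}

Let the late-time expansion be $H^2\propto a^{-3(1+\bar w)}$, and define
\begin{equation}
s=\int\frac{a^2d\eta}{k\ell^2}=\frac{\varkappa\,a}{kH\ell^2},\qquad
\varkappa=\frac{2}{5+3\bar w},\qquad
\theta=\frac{\kappa_4^2(\rho+p)}{2H^2},\qquad \delta=\frac{D}{H^2\ell^2}.
\end{equation}
For $\epsilon X\ll1$ and $DX^2\ll1$, Eqs.~(\ref{N}) and (\ref{par}) give
\begin{equation}
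i\partial_s\phi=\hat H\phi,\qquad
\hat H=\hat H_0+\frac{\varkappa^2}{s^2}\left(\theta X-2\delta X^2\right),\qquad
\hat H_0=-\frac12\zeta^3\partial_\zeta\,\zeta^{-3}\partial_\zeta ,
\label{low}
\end{equation}
on $\zeta\ge1$, with $\partial_\zeta\phi=0$ at $\zeta=1$. When $\delta>0$ we impose an outgoing condition at large $\zeta$. The waves there are in the WKB regime and fall into the horizon without reflection. In cases F and D, $H\ell\to0$ at fixed $s$ as $k\to\infty$. In case V there is a correction to the overall constant, which vanishes with $H\ell$ and which we ignore.

The ratio that controls adiabaticity is now
\begin{equation}
\frac{\omega}{\cH}=\left(\frac{\varkappa\theta^2}{2s}\right)^{1/3}.
\label{adi}
\end{equation}
The layer is also much thinner than the barrier at $X=\theta/4\delta$ as long as $\theta^2\gg s$. Thus (\ref{trap}) holds until $\theta^2\sim s$. For large $k$, this is long after $H\ell$ has dropped below one.

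For $s\gg1$ the potential is negligible near the brane. What remains there is the zero mode of $\hat H_0$, a constant $\phi_\infty$, and $R=|\phi_\infty|/\mathcal{A}a_*$. Let $\Phi$ solve the transposed equation
\begin{equation}
-i\partial_s\Phi=\hat H\Phi,\qquad \Phi\to1\quad(s\to\infty),
\end{equation}
with the same boundary conditions. The integral $\int\Phi\phi\,\zeta^{-3}d\zeta$ is conserved, and $\int_1^\infty\zeta^{-3}d\zeta=1/2$. Hence, at any $s$,
\begin{equation}
\phi_\infty=2\int_1^\infty\Phi\,\phi\,\frac{d\zeta}{\zeta^3}.
\label{proj}
\end{equation}

In case F, $\theta$ and $\delta$ tend to constants and (\ref{low}) contains no $k$. Each normalized Airy mode then contributes a pure number $B_n^{\rm F}$ to (\ref{proj}). Since $dy=\ell\,d\zeta$ near the brane,
\begin{equation}
\phi_\infty=\frac{a_*}{\sqrt{H_*\ell}}\sum_nA_nB_n^{\rm F}e^{-ie_n\Theta},\qquad
\Theta=\int_0^\infty\omega\,d\eta\propto k^{1/3}.
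\label{caseF}
\end{equation}
The integral $\Theta$ converges at both ends, in all three cases. Equation~(\ref{caseF}) is the relation (\ref{old}), up to a bounded factor.

\subsection{Opening of the trap}
\label{s4c}

In cases D and V, $\theta$ decays as $\theta=(s/s_{\rm op})^{-m}$. Write $s_{\rm op}=f_{\rm op}/f$. Then
\begin{equation}
f_{\rm op}=\frac{\varkappa}{2\pi H_{\rm op}\ell^2}\,\frac{a_{\rm op}}{a_0},
\end{equation}
where ``op'' marks the time at which the late-time power laws give $\theta=1$. We also define $b\ge0$ by $b(1+b)=4\varkappa^2\delta$. The parameters are
\begin{equation}
\begin{array}{c|cccc}
&\varkappa&\delta&m&b\\\hline
{\rm D}&1/3&1&w-1/3&1/3\\
{\rm V}&1&0&3(1+w)&0
\end{array}
\label{params}
\end{equation}
By (\ref{adi}), the waves are released at
\begin{equation}
s_{\rm r}\sim s_{\rm op}^{2m/(2m+1)} .
\end{equation}
For $f\gg f_{\rm op}$ this is much earlier than $s=1$, when the zero mode separates. We find $\Phi$ in an outer region $s\gg s_{\rm r}$ and an inner region $s\ll1$, and match the two. Put $x=\zeta-1$. Only $x\lesssim\sqrt s$ will be needed. The values of $\Phi$ in that range depend only on its later values in the same range, because the rays that carry $\Phi$ obey $x\propto s^{-b}$.

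\emph{Outer region.} The term $\theta X/s^2$ changes $\Phi$ by a fraction of order $\theta/\sqrt s\sim(s_{\rm r}/s)^{m+1/2}$, so we drop it. The remaining problem has no free parameter. In case V its solution is $\Phi=1$. In case D it is treated in Appendix~\ref{aB}. In both cases
\begin{equation}
\Phi\simeq C\,(is)^{b/2}\exp\left(\frac{ibx^2}{2s}\right)\qquad(s_{\rm r}\ll s\ll1),
\label{outer}
\end{equation}
with $C=1$ in case V and $0<C\le e^2$ in case D.

\emph{Inner region.} For $x\lesssim\sqrt s\ll1$, Eq.~(\ref{low}) becomes
\begin{equation}
i\partial_s\phi=-\frac12\partial_x^2\phi+\left[\frac{\varkappa^2\theta}{s^2}\,x-\frac{b(1+b)}{2s^2}\,x^2\right]\phi .
\end{equation}
The omitted terms are of order $\sqrt s$ and $\theta$ relative to $1/s$. Their effect, integrated from $s_{\rm r}$ to a matching time $s\ll1$, vanishes as $k\to\infty$. The transformation
\begin{equation}
\phi=s^{b/2}e^{-ibx^2/2s}\chi(t,\xi),\qquad \xi=s^bx,\qquad t=\frac{s^{1+2b}}{1+2b}
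\end{equation}
preserves the norm and the Neumann condition, and removes the quadratic term:
\begin{equation}
i\partial_t\chi=-\frac12\partial_\xi^2\chi+F_0\,t^{-\nu-2}\xi\,\chi,\qquad
\nu=\frac{m-b}{1+2b},\qquad F_0=\frac{\varkappa^2s_{\rm op}^{\,m}}{(1+2b)^{\nu+2}} .
\label{inner}
\end{equation}
Note that $\nu>-1/5$ in both cases. The transposed solution that matches (\ref{outer}) is
\begin{equation}
\Phi=C\,(is)^{b/2}e^{ibx^2/2s}\,\Psi(t,\xi),
\end{equation}
where $\Psi$ solves the transpose of (\ref{inner}) and tends to $1$ as $t\to\infty$. Evaluating (\ref{proj}) in this region, we find
\begin{equation}
\phi_\infty=2C\,i^{b/2}\int_0^\infty\Psi\chi\,d\xi .
\label{proj2}
\end{equation}

The constant $F_0$ is removed by rescaling $t$ by $t_{\rm r}=F_0^{2/(2\nu+1)}$ and $\xi$ by $t_{\rm r}^{1/2}$. For $F_0=1$, let $\chi_n$ be the solution that approaches the $n$th normalized Airy mode as $t\to0$. We fix its phase to be $e_n$ times the integral of the local frequency from $t$ to $\infty$. Define
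\begin{equation}
B_n(\nu)=\int_0^\infty\Psi\chi_n\,d\xi\qquad(F_0=1).
\end{equation}
Appendix~\ref{aC} shows that the $B_n$ are bounded, that $B_1\ne0$, and that $B_n\neq0$ for large $n$.

For general $F_0$, a normalized mode has amplitude $t_{\rm r}^{-1/4}$ and width $t_{\rm r}^{1/2}$. It therefore contributes $t_{\rm r}^{1/4}B_n$ to the integral in (\ref{proj2}). From (\ref{inner}),
\begin{equation}
t_{\rm r}^{1/4}=K\,s_{\rm op}^{\,\sigma},\qquad
\sigma=\frac{m(1+2b)}{2(2m+1)},\qquad
K=\left[\frac{\varkappa^2}{(1+2b)^{\nu+2}}\right]^{1/(4\nu+2)} .
\label{sigma}
\end{equation}
Matching $\chi$ to (\ref{trap}) at $t\ll t_{\rm r}$ gives
\begin{equation}
\phi_\infty=2CK\,i^{b/2}\frac{a_*}{\sqrt{H_*\ell}}\left(\frac{f}{f_{\rm op}}\right)^{-\sigma}\big[M(\Theta)+o(1)\big],\qquad
M(\Theta)=\sum_{n\ge1}A_nB_ne^{-ie_n\Theta}.
\label{final}
\end{equation}
The series converges absolutely, so $M$ is bounded.

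\section{Checks and qualitative behavior of GWs}
\label{s5}

\subsection{Checks of the solution}

First, the trapped frequencies can be computed in two coordinate systems. For $T\gg1$, expanding the potential of (\ref{HE}) to first order in $\alpha$ gives the frequencies
\[
e^T+e_n\left[\tfrac12(1+q)^2e^T\right]^{1/3}.
\]
In the same regime $ag=(1+q)/\eta$, so (\ref{airy}) gives the same value for $(k+e_n\omega)\eta$.

Second, the inner problem is solvable for $\nu=1$, which is $w=7/3$ in case D. With $F_0=1$,
\begin{equation}
\chi_n=2^{1/6}t^{-1/2}\,e^{i\xi^2/2t}\,\varphi_n(2^{1/3}\xi/t)\,e^{i2^{-1/3}e_n/t}.
\end{equation}
The limit of $\int\chi_nd\xi$ as $t\to\infty$ is a Fresnel integral. Using $\varphi_n(0)=e_n^{-1/2}$, we get
\begin{equation}
B_n(1)=2^{1/6}\sqrt{\frac{\pi}{2e_n}}\;e^{i\pi/4}.
\label{exact}
\end{equation}
The phase of $B_1$ and the tail $|B_n|^2\propto n^{-2/3}$ agree with the general results of Appendix~\ref{aC}.

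Third, in case D and for $s\gg1$, Eq.~(\ref{Aiid}) below assigns to the zero mode the complex energy
\begin{equation}
E=-\frac{4\,G_{\rm lc}}{(3s)^{4/3}},\qquad
G_{\rm lc}=(1+i\sqrt3)\,\frac{\Gamma(1/3)}{8\cdot6^{1/3}\,\Gamma(2/3)} .
\end{equation}
The constant $G_{\rm lc}$ coincides with the known coefficient of the holographic shear correlator on the light cone, Eq.~(86) of Ref.~\cite{Kajantie}. Thus (\ref{low}) reproduces the absorption of fast gravitons by the black hole. Since $\int^\infty|E|\,ds$ converges, this late absorption does not affect the exponent.

\subsection{Behavior of GWs in the bulk}

At re-entry the wave occupies a layer of thickness $H_*^{-1}$, while the zero mode has thickness $\ell$. If a finite fraction of the norm reaches the zero mode, the squared amplitude on the brane is reduced by $(H_*\ell)^{-1}$. This is what happens in case F, where the trap holds the wave until its width is comparable to $\ell$.

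In cases D and V the wave is released earlier, with width $x\sim s_{\rm r}^{1/2}$. It then spreads as $s^{1+b}$, freely in case V and under the tidal force of the black hole in case D. By $s\sim1$ its width is $s_{\rm r}^{-1/2-b}\gg1$. The zero mode captures only the part at $x\lesssim1$. This is a fraction $s_{\rm r}^{1/2+b}\sim s_{\rm op}^{2\sigma}$ of the norm, in agreement with (\ref{sigma}).

\section{IGWB spectra}
\label{s6}

\subsection{Comparison with the reference wave}

Dividing (\ref{final}) by (\ref{ref}), we obtain
\begin{equation}
\left|\frac{h_{\rm 5D}}{h_{\rm ref}}\right|=\frac{2CK}{\mathcal{A}}\,(H_*\ell)^{-1/2}\left(\frac{f}{f_{\rm op}}\right)^{-\sigma}\big[\,|M(\Theta)|+o(1)\,\big].
\label{R}
\end{equation}
The values (\ref{params}) inserted in (\ref{sigma}) give the exponents in (\ref{main}). Since $M$ is bounded and $\sigma>0$, the product $R\,(H_*\ell)^{1/2}$ tends to zero in cases D and V. Thus the relation (\ref{old}) fails there for every admissible history. The intermediate stage enters (\ref{R}) only through $f_{\rm op}$ and $\Theta$.

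The exponent $\sigma$ is attained whenever $M\not\equiv0$. The mean of $|M|^2$ over $\Theta$ is $\sum_n|A_nB_n|^2$. It is positive if $A_1\neq0$, or if infinitely many $A_n$ are nonzero, or if $\nu=1$. For a smooth history we have not excluded the remaining possibility, in which only finitely many excited modes are populated and $B_n$ vanishes for each of them. The suppression would then be stronger than (\ref{main}).

This possibility can be excluded if $\rho+p$ jumps once during the intermediate stage, as in a sudden transition between two eras. The field $\phi$ is continuous at the jump, while $\Delta$ decreases by a factor $\varrho$. The modes are mixed by
\begin{equation}
U_{jn}(\varrho)=\varrho^{-1/2}\int_0^\infty\varphi_j(\xi)\,\varphi_n(\xi/\varrho)\,d\xi ,
\end{equation}
and $M$ is replaced by
\begin{equation}
\sum_{j,n}B_jU_{jn}A_n\,e^{-i(e_n\Theta_-+e_j\Theta_+)} .
\end{equation}
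Here $\Theta_\mp$ are the parts of $\Theta$ before and after the jump. Applying the Airy operator twice and integrating by parts gives $U_{jn}=O(j^{-5/3})$, with constants that grow polynomially in $n$. The sum therefore still converges absolutely.

Choose $n$ with $A_n\neq0$. The function $U_{1n}(\varrho)$ is analytic, and $\varrho^{1/2}U_{1n}\to\varphi_n(0)\int\varphi_1\,d\xi\ne0$ as $\varrho\to\infty$. Hence it has only isolated zeros. The frequencies in the double sum are distinct except for countably many values of $\Theta_+/\Theta_-$, a ratio that does not depend on $k$. Outside these exceptional values, the mean square over $f^{1/3}$ is at least $|B_1U_{1n}A_n|^2>0$. So $\sigma$ is the exact exponent for generic histories of this kind.

\subsection{Dependence on the equation of state}

Equations~(\ref{Omega}) and (\ref{R}) give $\Omega_{\rm GW}\propto f^{n_{\rm GW}}|M|^2$, with
\begin{equation}
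n_{\rm GW}=\frac{3w_*-1}{3w_*+2}-2\sigma(w).
\end{equation}
For a single fluid, $w_*=w$, this becomes
\begin{equation}
n_{\rm GW}=\begin{cases}
\dfrac{(3w-1)(3w-7)}{3(3w+2)(6w+1)}&\text{(dark radiation, }w>1/3),\\[4mm]
\dfrac{9w^2-13}{(3w+2)(6w+7)}&\text{(second inflation)}.
\end{cases}
\label{index}
\end{equation}
Table~\ref{tab} lists some values. Both indices are negative in their ranges for $w\le1$. In particular, either effect reverses the blue tilt predicted for $1/3<w\le1$.

\begin{table}[h]
\begin{tabular}{c||c|c|c|c}
\hline
$w$&four dimensions&Eq.~(\ref{old})&bulk black hole&second inflation\\\hline\hline
$0$&$-2$&$-1/2$&$-1/2$&$-13/14$\\
$1/3$&$0$&$0$&$0$&$-4/9$\\
$2/3$&$2/3$&$1/4$&$-1/12$&$-9/44$\\
$1$&$1$&$2/5$&$-8/105$&$-4/65$\\\hline
\end{tabular}
\caption{High-frequency index $n_{\rm GW}$ for a single fluid. The last two columns are derived here.}
\label{tab}
\end{table}

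If the fluid dominates until $H_{\rm op}\ell\ll1$, then
\begin{equation}
\frac{f_{\rm op}}{f_{\rm crit}}\sim(H_{\rm op}\ell)^{-\frac{5+3w}{3+3w}} .
\end{equation}
Modes with $f_{\rm crit}\ll f\ll f_{\rm op}$ reach $s\sim1$ before the trap opens, and they follow (\ref{old}). The spectrum bends to (\ref{index}) at $f_{\rm op}$. The black hole mass sets the position of this bend but not the slope above it.

In a realistic universe the late stage must end before nucleosynthesis, for example through entropy production on the brane. The new slope then holds for those modes with $f\gg f_{\rm op}$ that reach $s\gg1$ before it ends. They must also lie well below the inflationary cut-off. In case V, Eq.~(\ref{index}) refers to modes that do not leave the horizon again, which requires $s\ll(H\ell)^{-2}$.

\section{Conclusion}
\label{s7}

We have derived the high-frequency behavior of the IGWB in the Randall-Sundrum model for a class of histories that includes a bulk black hole and a second stage of inflation. A short-wavelength mode stays trapped near the brane until $\theta^2\sim s$. When $\theta\propto(\rho+p)/H^2$ tends to a positive constant, the amplitude follows the $(H_*\ell)^{-1/2}$ law. When $\theta$ decays, there is an additional factor $f^{-\sigma}$, with $\sigma$ given by (\ref{sigma}). The spectral index then depends on low-energy events long after horizon re-entry.

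These results are consistent with the simulations of Refs.~\cite{HKT,KT,Hiramatsu,Seahra,Kobayashi}, which use a single fluid in an empty bulk. They show that the exponent found there is not universal. For $w>1/3$, an arbitrarily small black hole changes it at sufficiently high frequency.

We have not evaluated the numbers $A_n$, or the $B_n$ for $\nu\neq1$, so the overall amplitude is left in terms of these constants. They are defined by the one-parameter problems (\ref{HE}) and (\ref{inner}). Showing that $A_1\ne0$ would establish that (\ref{index}) is attained for every smooth history as well.

\appendix

\section{The solution at early times}
\label{aA}

Set $k=1$. After a boost the brane is at $u_b=-\eta^{-q}/q$, $v_b=\eta^{2+q}/(2+q)$. The problem (\ref{HE}) reads
\[
4\psi_{uv}+\psi=0,\qquad \left(v_b'\partial_v-u_b'\partial_u+\frac{3q}{2\eta}\right)\psi=0\quad\text{on the brane}.
\]
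A solution with no incoming wave has the retarded form
\begin{equation}
\psi(u,v)=\int_{u_b(\tilde\eta)<u}\Sigma(\tilde\eta)J_0(d)\,d\tilde\eta,\qquad
d^2=\Delta u\,\Delta v,
\label{single}
\end{equation}
where $\Delta u=u-u_b(\tilde\eta)$ and $\Delta v=v-v_b(\tilde\eta)$. The boundary condition becomes the Volterra equation
\begin{equation}
\Sigma(\eta)-\frac{3q}{2\eta}\int_0^\eta\Sigma\,d\tilde\eta=\int_0^\eta\mathcal{K}\,\Sigma\,d\tilde\eta,\qquad
\mathcal{K}=\frac{3q}{2\eta}\big(J_0(d)-1\big)+\frac{J_1(d)}{2d}\big(u_b'\Delta v-v_b'\Delta u\big).
\end{equation}
The left side annihilates $\Sigma_0=\frac32q\,\eta^{3q/2-1}$, which corresponds to $h=1$.

The inequalities $|J_0(d)-1|\le d^2/4$ and $|J_1(d)|\le d/2$ give $|\mathcal{K}|\le{\rm const}\cdot\eta(\eta/\tilde\eta)^q$. The right side therefore maps $\eta^{2j}\Sigma_0$ to a function bounded by ${\rm const}\cdot\eta^{2j+2}\Sigma_0/(j+1)$. The inverse of the left side preserves positivity, and it multiplies $\eta^{2j}\Sigma_0$ by $1+3q/4j$ for $j\ge1$. The $j$th iterate is thus bounded by $\Sigma_0({\rm const}\cdot\eta^2)^j/j!$. The series converges for all $\eta$ and gives the unique solution with $\Sigma=\Sigma_0[1+O(\eta^2)]$.

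At leading order for $\eta\to0$, Eq.~(\ref{single}) gives $h=(1+\sqrt{-uv})\,e^{-\sqrt{-uv}}$. In general, use $d$ as the integration variable and integrate by parts with $J_0=-d^{-1}\partial_d(d\,\partial_dJ_0)$. Each step improves the convergence at $\tilde\eta\to0$ and gains a factor $1/v$ at large $v$. The late iterates need no such treatment for smoothness, since they vanish to high order at $\tilde\eta=0$. Hence $\psi$ is smooth and decays faster than any power of $v$.

\section{The constant $C$}
\label{aB}

In case D with $\theta=0$, put $r=is$. The transposed equation is
\begin{equation}
\partial_r\Phi=\left(\hat H_0+\frac{2X^2}{9r^2}\right)\Phi,\qquad \Phi\to1\quad(r\to\infty).
\label{heat}
\end{equation}
For $|\arg r|<\pi/2$, both terms are dissipative in the direction of decreasing $|r|$, so $\Phi$ is analytic there. Decay at large $\zeta$ continues into the outgoing condition at $\arg r=\pi/2$. We may therefore evaluate $C$ for real $r$. There (\ref{heat}) is a backward heat equation with a positive potential, and it obeys the maximum principle.

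\emph{Large $r$.} In terms of $X$ we have $\hat H_0=-\frac12(1+2X)\partial_X^2+\partial_X$. Let
\[
\mathcal{U}(Y)=\frac{\Ai'(Y)}{\Ai'(0)},\qquad Y=cX,\qquad c^3=\frac{2}{9r^2}.
\]
This function satisfies the Neumann condition, and $Y\mathcal{U}_{YY}-\mathcal{U}_Y=Y^2\mathcal{U}$. Hence
\begin{equation}
\left(\hat H_0+\frac{2X^2}{9r^2}\right)\mathcal{U}=-\frac{c^2}{2}\,\mathcal{U}_{YY}
=\frac{c^2}{2}\left(\frac{\Ai(Y)}{|\Ai'(Y)|}-Y\right)\mathcal{U}.
\label{Aiid}
\end{equation}
The bracket is largest at $Y=0$, and the right side is less than $\frac13r^{-4/3}\mathcal{U}$. Also $\partial_r\mathcal{U}\ge0$. So $e^{-r^{-1/3}}\mathcal{U}$ is a subsolution, and
\[
e^{-r^{-1/3}}\,\mathcal{U}\le\Phi\le1 .
\]
Thus $\Phi$ exists, is positive, and tends to $1$.

\emph{Small $r$.} Write $\Phi=r^{1/6}e^{-S/r}G$ with $S=x^2(2x+3)/18$. Then $S_x=\zeta x/3$ and $S+S_x^2/2=2X^2/9$, so that
\begin{equation}
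G_r=-\frac12G_{xx}+\left(\frac{3}{2\zeta}+\frac{S_x}{r}\right)G_x-\frac{x}{6r}\,G,\qquad G_x|_{x=0}=0 .
\label{G}
\end{equation}
In the variable $\hat x=x/\sqrt r$, this is $r\partial_rG=-\frac12G_{\hat x\hat x}+\frac56\hat xG_{\hat x}+O(\sqrt r)$. The even eigenfunctions of the leading operator are Hermite polynomials, with eigenvalues $0,\frac53,\frac{10}3,\dots$. Therefore $G\to C$ at fixed $\hat x$, which is (\ref{outer}).

To see that $C>0$, read (\ref{G}) as the backward equation of a reflected diffusion. Its drift points toward the wall, and its Feynman-Kac weight $\exp\int(x/6r)\,dr$ is at least $1$. A path that starts at the wall is dominated by reflected Brownian motion. It therefore lies in $x\le1$ at $r=1$ with probability above $1/2$. Consequently
\[
G(r,0)\ge\tfrac12\min_{0\le x\le1}G(1,x)>0\qquad(r<1).
\]

For the upper bound, take $\bar G=e^{S+W}$ with $W=\frac12\sqrt{x^2+r}+2-2\sqrt r$. It satisfies the Neumann condition, and it exceeds $G$ at $r=1$. It is a supersolution if
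\[
W_r\le\left[\frac{3S_x}{2\zeta}-\frac{S_{xx}}2\right]
+\left[\Big(\frac1r-\frac12\Big)S_x^2-S_xW_x-\frac{W_x^2}{2}\right]
+\left[\frac{3W_x}{2\zeta}-\frac{W_{xx}}2\right]
+\left[\frac{S_xW_x}{r}-\frac{x}{6r}\right].
\]
For $r\le1$ the four brackets are at least $-\frac16$, $-\frac14$, $-\frac1{4\sqrt r}$ and $-\frac1{12\sqrt r}$. Their sum is at least $-\frac{3}{4\sqrt r}$, which is at least $W_r$. Hence $C\le e^2$.

\section{The coefficients $B_n$}
\label{aC}

Let $F=t^{-\nu-2}$ and $P=\int_t^\infty F\,dt$. The function $\exp(-iP\xi-\frac i2\int_t^\infty P^2dt)$ solves the transposed equation and violates the Neumann condition by an amount $P$. The resulting correction is of order
\[
\int_t^\infty\frac{P(\tilde t)}{\sqrt{\tilde t-t}}\,d\tilde t\propto t^{-\nu-1/2}.
\]
So $\Psi$ exists for $\nu>-1/2$.

\emph{Large $n$.} Here WKB applies. In the freely falling frame, $\Psi$ describes particles at rest with unit density, and the wall moves with speed $P$. Backward in time, the wall sweeps up a norm $P\,|dt|$ in an interval $dt$. By scale invariance, a particle first hit at time $t$ ends in the level $n\propto P^3/F\propto t^{-2\nu-1}$. This map is monotonic, so each level receives one family of rays and there is no interference. Therefore
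\begin{equation}
|B_n|^2\simeq P\left|\frac{dt}{dn}\right|\propto n^{-(\nu+1)/(2\nu+1)} .
\end{equation}
In particular, the $B_n$ are bounded, and nonzero for large $n$.

\emph{The lowest mode.} Multiply the Hamiltonian $-\frac12\partial_\xi^2+F\xi$ by a parameter $\gamma$. For $\gamma>0$ the parameter is removed by
\[
t\to\gamma^{3/(2\nu+1)}t,\qquad \xi\to\gamma^{\,\upsilon}\xi,\qquad \upsilon=\frac{\nu+2}{2\nu+1}.
\]
Thus $B_1(\gamma)=\gamma^{\upsilon/2}B_1$.

For ${\rm Im}\,\gamma\le0$, the evolution with the instantaneous ground-state energy subtracted is a contraction. The adiabatic limit that defines $\chi_1$ therefore exists throughout this half-plane. The same holds for $\Psi$. Hence $B_1(\gamma)$ is analytic there and continuous up to the positive real axis, and the scaling relation extends to $\gamma=-i$.

At $\gamma=-i$ both equations are heat equations. The solution $\chi_1$ is positive because the ground state is positive. The Feynman-Kac formula gives
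\[
\Psi(t,\xi)=\Big\langle\exp\Big(-\int_t^\infty F(\tilde t)\,|\xi+\mathcal{W}_{\tilde t-t}|\,d\tilde t\Big)\Big\rangle ,
\]
where $\mathcal{W}$ is Brownian motion. This is positive by Jensen's inequality, since $\int^\infty F\sqrt t\,dt<\infty$. So $B_1(-i)>0$, and
\begin{equation}
B_1=e^{i\pi\upsilon/4}\,|B_1|\neq0 .
\end{equation}
For $\nu=1$ the phase is $e^{i\pi/4}$, as in (\ref{exact}).

\end{document}
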